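\documentclass[oneside,english]{amsart}
\usepackage{amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}\newcommand{\bA}{\mathbb A}\newcommand{\hZ}{\widehat{\mathbb Z}}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\GL}{\mathrm{GL}}\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Mat}{\mathrm{Mat}}\newcommand{\covol}{\operatorname{covol}}
\newcommand{\vol}{\operatorname{vol}}\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\Haar}{\mu_{Haar}}
\newcommand{\cP}{\mathcal P}\newcommand{\cT}{\mathcal T}\newcommand{\cD}{\mathcal D}
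\newcommand{\cE}{\mathcal E}\newcommand{\cK}{\mathcal K}\newcommand{\cO}{\mathcal O}
\newcommand{\fh}{\mathfrak h}\newcommand{\fB}{\mathfrak B}

\begin{document}

\title{Equidistribution of packets of divergent diagonal orbits of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The divergent orbits of the diagonal group in the space of lattices fall into finite packets. In every dimension $n\geq3$ we show that a sequence of packets equidistributes if and only if its lattices become far from splitting along coordinate subspaces. It follows that almost all divergent orbits of any given type equidistribute as the discriminant grows. David and Shapira proved this for the type $(1,q,\dots,q)$, and we also obtain their conjecture on all orbits of a given discriminant. We further show that no averaging along the orbits is needed, and we determine which translates of the adelic diagonal orbit equidistribute.
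\end{abstract}

\maketitle

\section{Introduction}

Let $X=\SL_n(\ZZ)\backslash\SL_n(\RR)$ be the space of lattices in $\RR^n$, taken up to homothety and normalized to have covolume one. Let $\Haar$ be its invariant probability measure, and let $A$ be the group of positive diagonal matrices in $\SL_n(\RR)$, with a fixed Haar measure $\lambda$. We assume throughout that $n\ge3$. An orbit $xA$ is \emph{divergent} if the map $a\mapsto xa$ is proper. The image $\mu_{xA}$ of $\lambda$ is then locally finite. For locally finite measures we write $[\mu_i]\to[\mu]$ if there are $c_i>0$ with $c_i\mu_i(f)\to\mu(f)$ for all compactly supported continuous $f$. The $\mu_i$ \emph{equidistribute} if $[\mu_i]\to[\Haar]$.

We use the terminology of David and Shapira \cite{DS2}. Every divergent orbit contains a sublattice of $\ZZ^n$ \cite{TW}. It contains exactly one sublattice $L$ which is \emph{axis primitive}, meaning that it projects onto $\ZZ$ in each coordinate. The \emph{discriminant} of the orbit is $[\ZZ^n:L]$, and its \emph{type} is the list $(q_1,\dots,q_n)$, $q_j\mid q_{j+1}$, of invariant factors of $\ZZ^n/L$. The main theorem of \cite{DS2} says that almost all orbits of type $(1,q,\dots,q)$ equidistribute as $q\to\infty$.

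In this paper we treat all divergent orbits. A large discriminant is no longer enough, since a direct sum of two lattices in complementary coordinate subspaces remains such a sum under $A$. We show that this is the only obstruction. Call $I\subseteq[n]=\{1,\dots,n\}$ \emph{proper} if $I\neq\emptyset,[n]$, and let $\RR^I$ be the corresponding coordinate subspace.

\begin{defn}
Let $L$ be axis primitive of discriminant $q$, so that $q\ZZ^n\subseteq L$. The \emph{packet} $\cP(L)$ is the orbit of $L$ under coordinatewise multiplication by $((\ZZ/q\ZZ)^\times)^n$. The \emph{splitting index} of $L$ is
\[
D(L)=\min_{I\text{ proper}}D_I(L),\qquad D_I(L)=\big[L:(L\cap\RR^I)\oplus(L\cap\RR^{I^c})\big].
\]
\end{defn}

The splitting index is constant on packets. The lattices of type $(1,q,\dots,q)$ form a single packet, with splitting index $q$. So the following result contains \cite[Theorem 1.2]{DS2} for $n\ge3$.

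\begin{thm}\label{thm:main}
Let $L_i$ be axis primitive lattices and $\cP_i=\cP(L_i)$. The following are equivalent.
\begin{enumerate}
\item $D(L_i)\to\infty$.
\item There are $\cP_i'\subseteq\cP_i$ with $|\cP'_i|/|\cP_i|\to1$ such that $[\mu_{x_iA}]\to[\Haar]$ for every choice of $x_i\in\cP_i'$.
\item Whenever $\cP_i'\subseteq\cP_i$ and $\liminf|\cP'_i|/|\cP_i|>0$, we have $\big[\sum_{x\in\cP'_i}\mu_{xA}\big]\to[\Haar]$.
\item $\big[\sum_{x\in\cP_i}\mu_{xA}\big]\to[\Haar]$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:types}
Let $\cP_i$ be the set of all axis primitive lattices of some type, or of some discriminant. If the discriminant tends to infinity, then (2), (3) and (4) above hold.
\end{thm}

Statement (4) for a given discriminant is \cite[Conjecture 1.9]{DS1}.

\begin{rem}
The substance of Theorem \ref{thm:main} is $(1)\Rightarrow(4)$. The passage to individual orbits is the ergodicity argument of \cite{DS1,DS2}. Our proofs use measure classification and give no rate of convergence.
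\end{rem}

The theorems above average along the orbits. This turns out to be unnecessary. For $x\in X$ with divergent orbit let $H_I(x)$ be the covolume of $x\cap\RR^I$ in $\RR^I$, and let $H(x)$ be the minimum of $H_I(x)$ over proper $I$. These numbers are constant on each finite set $\cP(L)a$, $a\in A$.

\begin{thm}\label{thm:pointwise}
Let $L_i$ be axis primitive and $a_i\in A$. The uniform probability measures on the finite sets $\cP(L_i)a_i\subseteq X$ converge to $\Haar$ if and only if $H(L_ia_i)\to\infty$.
\end{thm}

\subsection{Lattices from linear codes}
For a prime $q$, an axis primitive lattice $L\supseteq q\ZZ^n$ is the preimage of a linear code $C\subseteq\FF_q^n$ with no identically zero coordinate. Its packet is obtained by rescaling the coordinates of $C$. If $\dim C=k$, then
\[
H_I(L)=q^{\,k|I|/n-\dim(C\cap\FF_q^I)}.
\]
By Theorem \ref{thm:pointwise}, as $q\to\infty$ these packets equidistribute in $X$ precisely when $\dim(C\cap\FF_q^I)<k|I|/n$ for all proper $I$, for all large $q$. This holds for every maximum distance separable code with $0<k<n$, for instance for Reed--Solomon codes. The packet has fewer than $q^{n-1}$ elements, while there are about $q^{k(n-k)}$ codes of dimension $k$.

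\subsection{Equidistribution over the adeles}
Let $G=\PGL_n$, let $T$ be the diagonal torus, and let $X_\bA=G(\QQ)\backslash G(\bA)$, with invariant probability measure $\mu_{\bA}$. Let $\mu_T$ be the $T(\bA)$-invariant measure on the closed orbit $T(\QQ)\backslash T(\bA)$. For proper $I$ let $M_I\leq G$ be the stabilizer of the two coordinate subspaces indexed by $I$ and $I^c$. David and Shapira \cite[\S1.2]{DS2} suggested that translates of $\mu_T$ should equidistribute under conditions which prevent them from being trapped by a subspace. The exact condition is the following, and the real component is unrestricted.

\begin{thm}\label{thm:adeles}
Let $g_i\in G(\bA)$. Then $[\mu_Tg_i]\to[\mu_\bA]$ if and only if $g_i$ tends to infinity in $M_I(\bA)\backslash G(\bA)$ for every proper $I$.
\end{thm}

\subsection{Earlier work and method}
Dimension two is treated in \cite{DS1,D}, and a function field analogue of \cite{DS2} in \cite{DPS}. Translates by real elements were studied by Shapira and Zheng \cite{SZ} and by Zhang \cite{Z}. The polytope of Section \ref{sec:heights} is an adelic version of theirs. For packets of compact orbits, equidistribution was proved for $n=3$ by Einsiedler, Lindenstrauss, Michel and Venkatesh \cite{ELMV}. The recent preprint \cite{O} treats prime $n\ge5$ with arbitrary local type. As in \cite{ELMV}, we control the cusp by counting lattice vectors.

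The proof in \cite{DS2} shows that the limit has maximal entropy, using the fact that the packet is dense in a horosphere. General packets are too sparse for this. We use instead the symmetries of the limit at all places, an idea which goes back to Lindenstrauss \cite{L} for $\SL_2$ (see also \cite{EL3}). Either these symmetries include a unipotent group, or they include split tori at all primes. In the second case we bound the measure of tubes by the method of Bourgain--Lindenstrauss \cite{BL} and Silberman--Venkatesh \cite{SV}, and obtain a unipotent group from the entropy theorems of \cite{EK,EL2}. We then apply Ratner's theorem. The last intermediate group to be excluded is the symplectic group, for which we use the linearization technique of \cite{DM,EMS}.

\section{Heights and truncated orbits}\label{sec:heights}

Vectors are rows, and implied constants depend only on $n$ unless indicated. For $g\in\GL_n(\bA)$ we write $g_v$ for the component at a place $v$ and $g_f$ for the finite part. Points $[g]\in X_\bA$ are always represented by matrices with $|\det g|_\bA=1$. Such a matrix is unique up to $\GL_n(\QQ)$ on the left and a scalar in $\hZ^\times$. The proper map $X_\bA\to X$ sends $[g]$ to the lattice $(\QQ^n\cap\hZ^ng_f^{-1})g_\infty$. Let $e_I$ be the diagonal idempotent supported on $I$, let $e_j=e_{\{j\}}$, and let $e_{jk}$ be the matrix units.

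\begin{defn}
For $g\in\GL_n(\bA)$ and $I\subseteq[n]$, let $H_{I,v}(g)$ be the norm of the exterior product of the rows of $g_v$ indexed by $I$. The norm is Euclidean at $\infty$ and the maximum norm at primes. Put
\[
H_I(g)=\prod_vH_{I,v}(g),\qquad D_{I,v}(g)=\frac{H_{I,v}(g)H_{I^c,v}(g)}{|\det g_v|_v}\geq1,\qquad D_I(g)=\prod_vD_{I,v}(g).
\]
Thus $H_\emptyset=1$ and $H_{[n]}=|\det g|_\bA$. Let $H(g)$ and $D(g)$ be the minima over proper $I$.
\end{defn}

The number $H_I(g)$ is the covolume of the part of the lattice of $g$ which lies in $\RR^Ig_\infty$. So these definitions extend those of the introduction. The function $D_{I,v}$ is proper on $M_I(\QQ_v)\backslash G(\QQ_v)$, and hence is bounded exactly when $g_v^{-1}e_Ig_v$ is bounded. Since $D_{I,p}$ is a power of $p$, the function $D_I$ is proper on $M_I(\bA)\backslash G(\bA)$.

Let $\nu_g$ be the distribution of $[ug]$, where $u$ is a Haar random diagonal matrix with entries in $\hZ^\times$. Since $\bA^\times=\QQ^\times\RR_{>0}\hZ^\times$, we may normalize $\mu_T$ so that
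\begin{equation}\label{eq:fibres}
\mu_Tg=\int_A\nu_{ag}\,d\lambda(a).
\end{equation}
If $L=\QQ^n\cap\hZ^ng_f^{-1}$ is axis primitive and $g_\infty$ is a scalar multiple of $a\in A$, then $\nu_g$ projects to the uniform measure on $\cP(L)a$.

Let $\rho$ be the uniform probability measure on the unit ball of $A$. All our results will follow from the next statement, which is proved in Section \ref{sec:proofs}.

\begin{prop}\label{prop:main}
We have $\mu_i\to\mu_\bA$ in each of the following two cases.
\begin{itemize}
\item[(P)] $\mu_i=\nu_{g_i}$, where $g_{i,\infty}$ is diagonal and $H(g_i)\to\infty$.
\item[(W)] $\mu_i=\iint\nu_{aa'g_i}\,d\rho(a)\,d\theta_i(a')$, where $g_{i,\infty}\to\infty$ in $T(\RR)\backslash G(\RR)$. Here the $\theta_i$ are probability measures on $A$ such that $H(a'g_i)\to\infty$ uniformly on the support of $\theta_i$, and $\|a\theta_i-\theta_i\|\to0$ in total variation, uniformly for bounded $a\in A$.
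\end{itemize}
\end{prop}

We identify $A$ with $\{\bar t\in\RR^n:\sum t_j=0\}$ by $a(\bar t)=\mathrm{diag}(e^{t_j})$, and put $\bar t(I)=\sum_{j\in I}t_j$. Then $H_I(a(\bar t)g)=e^{\bar t(I)}H_I(g)$. The relevant part of the orbit is the compact polytope
\[
\Delta(g)=\{\bar t:H(a(\bar t)g)\geq1\}.
\]

\begin{lem}\label{lem:polytope}
Let $r=\log D(g)/n!>0$. After replacing $g$ by $ag$ for a suitable $a\in A$, the polytope $\Delta=\Delta(g)$ contains the ball $\|\bar t\|_\infty\le r/n$. Moreover, for $0<\eta<1$,
\[
H(a(\bar t)g)\geq e^{\eta r}\quad(\bar t\in(1-\eta)\Delta),\qquad H(a(\bar t)g)\leq e^{-\eta r}\quad(\bar t\notin(1+\eta)\Delta).
\]
\end{lem}

\begin{proof}
The function $F(I)=\log H_I(g)$ satisfies $F(I\cap J)+F(I\cup J)\le F(I)+F(J)$ and $F(\emptyset)=F([n])=0$. Given an ordering of $[n]$, define $\bar t$ by requiring $F(J)+\bar t(J)=0$ for each initial segment $J$. Submodularity gives $F(I)+\bar t(I)\geq0$ for all $I$. If $I^c$ is an initial segment, then $F(I)+\bar t(I)=\log D_I(g)$. Hence the average of these $n!$ points satisfies $F(I)+\bar t(I)\geq r$ for all proper $I$. Move this point to the origin, so that $F(I)\geq r$. The assertions now follow because $s\Delta$ is defined by the inequalities $\bar t(I)\geq-sF(I)$.
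\end{proof}

\begin{cor}\label{cor:locfin}
If $D(g_i)\to\infty$, then $\lambda(\Delta(g_i))^{-1}(\mu_Tg_i)(f)\to\mu_\bA(f)$ for all $f\in C_c(X_\bA)$.
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:polytope} with $\eta_i=r_i^{-1/2}$, and let $\theta_i$ be uniform on $(1-\eta_i)\Delta_i$. By Minkowski's theorem, for large $i$ the points outside $(1+\eta_i)\Delta_i$ contribute nothing to the integral of $f$ in \eqref{eq:fibres}. The shell between the two polytopes has volume $o(\lambda(\Delta_i))$. So it suffices to show that $\int\nu_{ag_i}d\theta_i(a)\to\mu_\bA$, and we may pass to subsequences.

The $\theta_i$ are asymptotically invariant, since $\Delta_i$ is convex and contains large balls. If $g_{i,\infty}\to\infty$ modulo $T(\RR)$, we use case (W); the convolution with $\rho$ changes the measure by $o(1)$. Otherwise we may assume $g_{i,\infty}\in T(\RR)c_i$ with $c_i$ convergent. Right translation by $c_i^{-1}$ changes heights by bounded factors. Case (P) then gives $\nu_{ag_i}\to\mu_\bA$ uniformly on the support of $\theta_i$.
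\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Until the end of \S\ref{sub:entropy} we fix a sequence $\mu_i$ as in Proposition \ref{prop:main}. We pass to subsequences freely and assume that $\mu_i$ converges weak-$*$ to a measure $\mu$.

\subsection{No escape of mass}
The group $(\hZ^\times)^m$ acts on the lattices in $\QQ^m$ through their completions. We write $\pi_J$ for coordinate projections and $d(q)$ for the number of divisors of $q$.

\begin{lem}\label{lem:box}
Let $m\le n$, let $L\subseteq\QQ^m$ be a lattice of rank $m$, and let $R_1,\dots,R_m>0$. Put $V_J=\prod_{j\in J}R_j/\covol(\pi_JL)$, with $V_\emptyset=1$ and $V=V_{[m]}$. The average over $u\in(\hZ^\times)^m$ of the number of $w\in Lu$ with $0<|w_j|\leq R_j$ for all $j$ is
\[
\ll V\max_{J\subseteq[m]}V_J^{-1/(2n)}.
\]
\end{lem}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. After rescaling and permuting the coordinates we may assume that $L$ is axis primitive and that $R_m$ is the largest side. We may also assume that all $R_j\geq1$, since otherwise there is nothing to count. Let $L'=\pi_{[m-1]}L$, and let $q,q'$ be the covolumes of $L,L'$. Let $\Phi(w)$ be the probability that $w\in Lu$, and define $\Phi'$ likewise for $L'$.

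The function $\Phi(w)$ depends only on the numbers $\gcd(w_j,q)$. For fixed $w'$, the mean of $\Phi(w',\cdot)$ modulo $q$ is $\Phi'(w')q'/q$. For $k\mid q$, M\"obius inversion shows that there are $2R_m\varphi(q/k)/q+O(d(q))$ integers $0<|w_m|\le R_m$ with $\gcd(w_m,q)=k$. Hence
\begin{equation}\label{eq:last}
\sum_{0<|w_m|\le R_m}\Phi(w',w_m)=\frac{2R_mq'}{q}\Phi'(w')+O\Big(d(q)\sum_{k\mid q}\Phi(w',k)\Big).
\end{equation}
The sum of the first term over $w'$ is acceptable by induction.

For a vector $\bar k$ of divisors of $q$, let $\sigma(\bar k)$ be the proportion of $y\in L/q\ZZ^m$ with $\gcd(y_j,q)=k_j$ for all $j$. Since $\varphi(q/k)\geq q/(k\,d(q))$,
\[
\Phi(\bar k)=\frac{q^{m-1}\sigma(\bar k)}{\prod_j\varphi(q/k_j)}\leq\frac{d(q)^m}{q}\,\sigma(\bar k)\prod_jk_j .
\]
At most $\prod_{j<m}2R_j/k_j$ of our vectors $w'$ have a given pattern $(k_j)_{j<m}$. Also $\sum_{\bar k}\sigma(\bar k)k_m\leq d(q)$, because $y_m$ is uniform modulo $q$. So the error terms in \eqref{eq:last} add up to $O(d(q)^{m+2}V/R_m)$. Finally $q\leq R_m^m/V$, so $d(q)^{m+2}\ll q^{1/(2n)}\le R_mV^{-1/(2n)}$.
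\end{proof}

For $g\in\GL_n(\bA)$ of any determinant, let $N(g)$ be the number of nonzero $w\in\QQ^n$ with $wg\in[-1,1]^n\times\hZ^n$.

\begin{lem}\label{lem:siegel}
If $g_\infty$ is diagonal, then
\[
\int N(ug)\,du\ll\sum_{J\subseteq I\subseteq[n],\ I\neq\emptyset}\big(H_I(g)H_J(g)\big)^{-1/2}.
\]
For arbitrary $g$ the same bound holds for $\iint N(uag)\,du\,d\rho(a)$.
\end{lem}

\begin{proof}
We count the vectors with support exactly $I$. Put $L=\QQ^I\cap\hZ^ng_f^{-1}$ and $\cE=\RR^I\cap[-1,1]^ng_\infty^{-1}$. For $J\subseteq I$ we have
\[
W_J:=\frac{\vol(\pi_J\cE)}{\covol(\pi_JL)}\asymp\frac{H_{I\setminus J}(g)}{H_I(g)}.
\]
Indeed, for symmetric convex bodies the volume of a projection times that of the complementary section is comparable to the total volume. It suffices to bound the count by $W_I\max_JW_J^{-1/(2n)}$. This maximum is at least $1$, so the exponent may then be replaced by $-1/2$.

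If $g_\infty$ is diagonal, $\cE$ is a box and this is Lemma \ref{lem:box}. In general, $wa\in\cE$ implies $swa\in2\cE$ for $1\le s\le 2$. Averaging over $s$ gives, for some $C=C(n)$,
\[
\rho\{a:wa\in\cE\}\ll\int_{2\cE}\mathbf 1\big(|w_j|\leq C|y_j|\text{ for all }j\in I\big)\frac{dy}{\prod_{j\in I}|y_j|}.
\]
Sum over $w$, using Lemma \ref{lem:box} with $R_j=C|y_j|$. The result is at most a constant times
\[
\frac1{\covol(L)}\sum_{J\subseteq I}\covol(\pi_JL)^{1/(2n)}\int_{2\cE}\prod_{j\in J}|y_j|^{-1/(2n)}dy.
\]
Let $b_j=\max_{\cE}|y_j|$. For $y$ uniform in $2\cE$, convexity shows that $y_j/b_j$ has bounded density. By H\"older's inequality the mean of the last integrand is $\ll\prod_{j\in J}b_j^{-1/(2n)}\ll\vol(\pi_J\cE)^{-1/(2n)}$.
\end{proof}

\begin{cor}\label{cor:noescape}
The measure $\mu$ is a probability measure, and it has the following properties.
\begin{enumerate}
\item Let $B_\infty$ be a cube centered at $0$, or in case (W) any parallelepiped centered at $0$. Let $B_f\leq\hZ^n$ be an open subgroup, and put $V=\vol(B_\infty)/[\hZ^n:B_f]$. Then
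\[
\mu\{[g]:\QQ^ng\cap(B_\infty\times B_f)\neq\{0\}\}\ll V^{1/2}.
\]
\item Let $v$ be a prime, or in case (W) any place, and fix a hyperplane in $\QQ_v^n$. For $\mu$-almost every $[g]$, the hyperplane contains no nonzero vector of $\QQ^ng_v$ or of $\QQ^n(g_v^{-1})^{tr}$.
\end{enumerate}
\end{cor}

\begin{proof}
Choose $c\in\GL_n(\bA)$ with $(2B_\infty\times B_f)c=[-1,1]^n\times\hZ^n$, so that $|\det c|_\bA\asymp V^{-1}$. Apply Lemma \ref{lem:siegel} to $g_ic$, or to $a'g_ic$ in case (W). Every term which involves a proper set tends to zero. Thus $\limsup\int N(gc)\,d\mu_i([g])\ll V+V^{1/2}$. Small cubes and Mahler's criterion show that no mass escapes, and (1) follows by passing to the limit on an open set.

The first half of (2) follows from (1) by shrinking a bounded set towards the hyperplane. For the second half, apply the first to $(g_i^{-1})^{tr}$, whose $I$-th height is $H_{I^c}(g_i)$.
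\end{proof}

\subsection{Symmetries of the limit}
Put $E^{(i)}_{I,v}=g_{i,v}^{-1}e_Ig_{i,v}$. We may assume that for each $I$ and $v$ this sequence either tends to infinity or converges to an idempotent $E_{I,v}$. We write $E_{j,v}$ when $I=\{j\}$. We may also assume that suitable scalar multiples of $E_{j,v}^{(i)}$ converge to a matrix $Z_{j,v}$ of rank one and norm one. If $E_{j,v}^{(i)}\to\infty$, then $Z_{j,v}$ has trace zero and is nilpotent. Otherwise $Z_{j,v}$ is a multiple of $E_{j,v}$. All the limit matrices at a given place commute.

Call $v$ \emph{tame} if $E_{j,v}$ exists for every $j$, and \emph{wild} otherwise. The real place is tame in case (P) and wild in case (W).

\begin{lem}\label{lem:inv}
\begin{enumerate}
\item If $Z_{j,v}$ is nilpotent, then $\mu$ is invariant under $\{1+sZ_{j,v}:s\in\QQ_v\}$.
\item Suppose that $p$ is prime, that $E_{I,p}$ exists, and that $s\in\QQ_p^\times$. Then $\mu$ is invariant under the element with $p$-component $1+(s-1)E_{I,p}$, with real component $1+(|s|_p^{-1}-1)e_I$ in case (P) and $1$ in case (W), and with all other components trivial.
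\end{enumerate}
\end{lem}

\begin{proof}
If the entries of a diagonal matrix $t$ are ideles of norm one, then $\nu_g$ is invariant under $g^{-1}tg$. In case (W) it follows that $\mu_i$ is asymptotically invariant under $g_i^{-1}t_ig_i$ for any bounded sequence $t_i\in T(\bA)$. For (1), write $E_{j,v}^{(i)}=c_iZ^{(i)}$ with $Z^{(i)}\to Z_{j,v}$ and $|c_i|\to\infty$, and take $t_i=1+(s/c_i)e_j$ at $v$. For (2), take $t_p=1+(s-1)e_I$ together with the stated real component.
\end{proof}

Each $Z_{j,p}$ therefore spans the Lie algebra of a one-parameter group from Lemma \ref{lem:inv}. We will use the following consequence of Poincar\'e recurrence.
\begin{itemize}
\item[(R)] Consider a finite measure on a Grassmannian of a representation of $\GL_n(\QQ_p)$. If it is invariant under $\{1+sZ\}$ with $Z^2=0$, or under $\{1+(s-1)E\}$ with $E^2=E$, then it is carried by the fixed points of that group.
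\end{itemize}
Indeed, every point converges to a fixed point as $s\to\infty$.

\subsection{Singular sets have measure zero}
\begin{defn}
A group $U=\{1+sY:s\in\QQ_v\}\leq G(\QQ_v)$ is \emph{distinguished} in either of two situations.
\begin{enumerate}
\item $Y=Z_{j,v}$ is nilpotent, and either $v$ is a prime or all primes are tame.
\item All places are tame, $v$ is a prime with $E_{j,v}=e_j$ for all $j$, and $Y=e_{jk}$ with $j\ne k$.
\end{enumerate}
Let $\fh(g)$ be the smallest Lie subalgebra of $\mathfrak{sl}_n(\QQ)$ whose $\QQ_v$-span contains $g_vYg_v^{-1}$. The point $[g]$ is \emph{singular} for $U$ if $\fh(g)\neq\mathfrak{sl}_n(\QQ)$.
\end{defn}

Every element $b$ of Lemma \ref{lem:inv} normalizes $U$. Hence $\fh(\gamma gb)=\gamma\fh(g)\gamma^{-1}$ for $\gamma\in\GL_n(\QQ)$.

\begin{prop}\label{prop:singular}
The singular set of a distinguished group has $\mu$-measure zero.
\end{prop}

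\begin{proof}
\emph{Step 1: reducible algebras.} Suppose that $\fh(g)$ preserves a subspace $0\ne W\subsetneq\QQ^n$. As $Y$ has rank one, the $\QQ_v$-span of $Wg_v$ either lies in $\ker Y$ or contains the image of $Y$. In the first case a nonzero vector of $\QQ^ng_v$ lies in a fixed hyperplane. In the second case the same holds for $\QQ^n(g_v^{-1})^{tr}$. Both events are null by Corollary \ref{cor:noescape}(2).

\emph{Step 2: a nontrivial commutant.} Suppose that $\fh(g)$ is irreducible over $\QQ$ and that its commutant $K\subseteq\Mat_n(\QQ)$ is larger than $\QQ$. The division algebra $K$ preserves the image of $g_vYg_v^{-1}$, which is a line. So $K$ embeds in $\QQ_v$ and is a number field.

For a prime $p$, the algebra $K_p=g_p^{-1}(K\otimes\QQ_p)g_p$ depends only on $[g]$, and it is equivariant under the elements of Lemma \ref{lem:inv}. By (R), for almost every such point and every $p$, we have $[Z_{1,p},K_p]\subseteq K_p$. An \'etale algebra has no nonzero derivations, so $Z_{1,p}$ commutes with $K_p$. Therefore $K_p$ preserves a line, and $K$ embeds in $\QQ_p$ for every $p$. This contradicts Chebotarev's theorem, because a transitive permutation group of degree at least two contains an element with no fixed point.

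\emph{Step 3: reduction to a symplectic algebra.} In the remaining case $\fh(g)$ is absolutely irreducible, hence semisimple. A semisimple irreducible subalgebra of $\mathfrak{sl}_n(\mathbb C)$ normalized by a transvection is $\mathfrak{sl}_n$ or a symplectic algebra \cite[Theorem 1.4]{K}. So at a singular point $n\geq4$ is even and $\fh(g)=\mathfrak{sp}(\omega)$, where $\omega$ is a nondegenerate rational alternating matrix, unique up to scalars. Suppose that these points have positive measure.

For any rational alternating $\omega$ and any place $v'$ write $\omega^g_{v'}=g_{v'}^{-1}\omega(g_{v'}^{-1})^{tr}$. Let $p=v$ if $v$ is a prime, and let $p$ be any prime otherwise. We claim that $E=E_{I,p}$ exists for no proper $I$. If it does, let $Z=Z_{j,p}$ with $j\in I$, so that $Z=EZE$. By (R), at almost every one of our points both $E$ and $Z$ preserve the line spanned by $\omega_p^g$. Thus $E+E^*$ and $Z+Z^*$ are scalars, where $*$ is the adjoint for $\omega^g_p$. Comparing eigenvalues gives $E^*=1-E$, and comparing ranks gives $Z^*=-Z$. Then $Z=(1-E)Z(1-E)=0$, which is false.

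In particular $p$ is wild, so $v=p$, and
\begin{equation}\label{eq:wild}
D_{I,p}(g_i)\to\infty\quad\text{for every proper }I.
\end{equation}

\emph{Step 4: linearization.} For a nonzero rational alternating $\omega$ put
\[
h(\omega,g)=\prod_{v'}\|\omega^g_{v'}\|,\qquad h'(\omega,g)=h(\omega,g)\,\frac{\|Y\omega^g_p+\omega_p^gY^{tr}\|}{\|\omega_p^g\|}.
\]
These are continuous in $g$ and depend only on the line $\QQ\omega$. Moreover $h'(\omega,g)=0$ exactly when $\fh(g)$ annihilates $\omega$. Choose a nondegenerate $\omega_0$ and a compact set $Q$ of matrices with $\fh(g)=\mathfrak{sp}(\omega_0)$, whose image $[Q]$ has positive measure. Let $C>\max_Qh(\omega_0,\cdot)$, and let $B>C$ be large.

Only finitely many lines satisfy $h\leq B$ somewhere on a given compact set. On $Q$ we have $h'(\omega_0,\cdot)=0$, while $h'>0$ for all other lines. So there are $\eta>0$ and an open set $\cO\supseteq Q$ on which the functions
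\[
F_\omega=\max\{h(\omega,\cdot)/B,\ h'(\omega,\cdot)/\eta\}
\]
satisfy $F_{\omega_0}\leq C/B$, and $F_\omega>1$ for all other lines. Consequently, whenever $[g]\in[\cO]$, exactly one line has $F_\omega(g)\leq1$. This $\omega$ is nondegenerate and has $F_\omega(g)\leq C/B$.

The measure $\mu_i$ is an average of distributions of points $[g(s)]$, where $g(s)=\mathrm{diag}(s)^{-1}g'$, the matrix $g'$ has the form $uag_i$, and $s$ is uniform in the $p$-adic ball $\fB_0=(1+p\ZZ_p)^n$. If $\xi_j$ are the columns of $(g'_p)^{-1}$, then
\begin{equation}\label{eq:omega}
\omega_p^{g(s)}=\sum_{j<k}s_js_k\,\omega_{jk}\,\xi_j\wedge\xi_k .
\end{equation}
So $F_\omega(g(s))$ is a maximum of constant multiples of absolute values of quadratic polynomials in $s$.

We claim that for large $i$, independently of $g'$, no nondegenerate $\omega$ has $F_\omega\leq1$ on all of $\fB_0$. Suppose that one does. At each place $\|\omega^g_{v'}\|\gg|\Pf\omega^g_{v'}|^{2/n}$, with constant $1$ at the primes, and $\prod_{v'}|\Pf\omega_{v'}^g|=1$. So $h\le B$ bounds the norm of \eqref{eq:omega} on $\fB_0$ by a constant times $B|\Pf(\omega)\det(\xi_j)|_p^{2/n}$. Each coefficient $\omega_{jk}\xi_j\wedge\xi_k$ then obeys the same bound, with a constant depending on $p$. Some perfect matching of $[n]$ has $\prod|\omega_{jk}|_p\geq|\Pf\omega|_p$. Multiplying over its pairs gives
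\[
\prod\|\xi_j\wedge\xi_k\|\ll_{p,B}\|\xi_1\wedge\dots\wedge\xi_n\|.
\]
Thus $D_{\{j,k\},p}(g')=D_{\{j,k\},p}(g_i)$ is bounded for each of these pairs. This contradicts \eqref{eq:wild}.

Call $s$ a \emph{visit} if $[g(s)]\in[\cO]$. For a visit $s$, with its form $\omega$, let $\fB$ be the largest ball containing $s$ on which $F_\omega\leq1$. By the claim, $\fB\subsetneq\fB_0$. By the uniqueness of $\omega$, all visits in $\fB$ have the same form, and two such balls which meet are equal. On the next larger ball $\sup F_\omega>1$. A polynomial of degree at most two is smaller than $\varepsilon$ times its supremum on a proportion $O_p(\varepsilon^\alpha)$ of any ball, for some $\alpha=\alpha(n)>0$ \cite{KT}. So the visits occupy a proportion $O_p((C/B)^\alpha)$ of each $\fB$, and therefore of $\fB_0$. We conclude that
\[
\mu([Q])\leq\liminf\mu_i([\cO])\ll_p(C/B)^\alpha .
\]
Letting $B\to\infty$ gives a contradiction.
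\end{proof}

For a finite set $S$ of primes let $\QQ_S=\RR\times\prod_{p\in S}\QQ_p$ and
\[
X_S=G(\ZZ[1/S])\backslash G(\QQ_S)=X_\bA\big/\textstyle\prod_{p\notin S}G(\ZZ_p).
\]
We use the theorem of Ratner and of Margulis--Tomanov in the form given by Tomanov.

\begin{thm}[see \cite{R,MT,T}]\label{thm:ratner}
Let $\nu$ be a probability measure on $X_S$ which is invariant and ergodic under a one-parameter unipotent group $U$. Then there are a $\QQ$-subgroup $\mathbf P\leq G$, a subgroup $P'$ of finite index in $\mathbf P(\QQ_S)$, and $g\in G(\QQ_S)$, such that $U\subseteq g^{-1}P'g$ and $\nu$ is the $g^{-1}P'g$-invariant measure on the closed orbit $[P'g]$.
\end{thm}

If $\mathbf P\neq G$, this orbit consists of singular points. If $\mathbf P=G$, then $P'$ contains the image of $\SL_n(\QQ_S)$. Ergodic decomposition gives the following.

\begin{cor}\label{cor:ratner}
Let $U\le G(\QQ_S)$ be distinguished. A $U$-invariant probability measure on $X_S$ which gives measure zero to the singular set of $U$ is $\SL_n(\QQ_S)$-invariant.
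\end{cor}

\subsection{Thin tubes have small measure}
In this subsection all places are tame, so we are in case (P). Fix a Borel fundamental domain for $\GL_n(\ZZ)$ in $\{g\in\GL_n(\RR):|\det g|=1\}$ consisting of reduced bases. Every $x\in X_\bA$ has a representative $g(x)$ with $g_\infty(x)$ in this domain and $g_f(x)\in\GL_n(\hZ)$. It is unique up to $\hZ^\times$. If the shortest vector of the lattice has length $\varepsilon$, then $\|g_\infty(x)^{\pm1}\|\ll\varepsilon^{-n}$. Corollary \ref{cor:noescape} therefore gives
\begin{equation}\label{eq:tail}
\mu\{x:\max\|g_\infty(x)^{\pm1}\|>R\}\ll R^{-1/2}.
\end{equation}

Fix a prime $p$ and a proper set $I$, and put $E(x)=g_p(x)e_Ig_p(x)^{-1}\in\Mat_n(\ZZ_p)$. The residue of $E(x)$ modulo $p^k$ partitions $X_\bA$ into \emph{tubes}. Let $\cT_k(x)$ be the tube containing $x$.

\begin{prop}\label{prop:tubes}
There is $c=c(n)>0$ such that $\mu\{x:\mu(\cT_k(x))>p^{-ck}\}\to0$ as $k\to\infty$.
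\end{prop}

We will move a tube by elements at many primes $\ell$ and show that the images are essentially disjoint. An overlap produces a small integer matrix which commutes with $E(x)$ modulo $p^k$. Such matrices are controlled by the next lemma, proved in Appendix \ref{app}. Here $\|\cdot\|$ is the largest absolute value of an entry or coefficient.

\begin{lem}\label{lem:commutant}
There is $C_0=C_0(n)$ with the following property. Let $R\geq2$ and $p^k\geq R^{C_0}$, and let $E\in\Mat_n(\ZZ)$ be idempotent modulo $p^k$. Let $\cD\subseteq\Mat_n(\QQ)$ be the span of the integer matrices of norm at most $R$ which commute with $E$ modulo $p^k$. Then there is a nonzero $w\in\ZZ^n$ with $\|w\|\leq R^{C_0}$ for which one of the following holds.
\begin{enumerate}
\item[(a)] $wE\equiv0$ or $wE\equiv w$ modulo $p^{\lceil k/2\rceil}$.
\item[(b)] $wf(\kappa)=0$, where $\kappa\in\Mat_n(\ZZ)$ commutes with $\cD$, and $f\in\ZZ[x]$ is monic and irreducible with $2\leq\deg f\le n$ and $\|f\|\leq R^{C_0}$.
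\end{enumerate}
\end{lem}

We also need Chebotarev's theorem in the Linnik range \cite[\S1]{TZ}. For a Galois extension of $\QQ$ of bounded degree and absolute discriminant $d>1$, each conjugacy class is the Frobenius class of $\gg d^{-O(1)}P/\log P$ primes up to $P$, as soon as $P\geq d^{O(1)}$. Apply this to the splitting field of $f$ and a class with no fixed point. We obtain $C_1=C_1(n)\ge 3$ such that for large $R$ and $P=R^{C_1}$:
\begin{equation}\label{eq:cheb}
\text{each $f$ as in (b) has no root modulo $\ell$ for at least $P^{9/10}$ primes $\ell\leq P$ with $\ell\nmid2p$.}
\end{equation}
Enlarging $C_1$, we may also assume that $(nR^{C_0+1})^n\leq P^{1/5}$.

\begin{proof}[Proof of Proposition \ref{prop:tubes}]
\emph{The moves.} For an odd prime $\ell\ne p$ normalize $Z_\ell:=Z_{1,\ell}=\ell^eE_{1,\ell}$ with $e\geq0$. This is an integral matrix of rank one which is nonzero modulo $\ell$. Let $b_\ell$ be the element of Lemma \ref{lem:inv}(2) with $I=\{1\}$ and $s=1+\ell^{e-1}$. It preserves $\mu$. Its $\ell$-component is $1+\ell^{-1}Z_\ell$, and both this matrix and its inverse become integral after multiplication by $\ell$. Its real component is diagonal with entries in $\{1,\ell^{-1}\}$.

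\emph{The scales.} Put $R_0=p^{\varepsilon k}$, $P_r=R_r^{C_1}$ and $R_{r+1}=P_r^4$. Choose $\varepsilon=\varepsilon(n)>0$ so that $R_{n^2}^{n(C_0+1)}\leq p^{k/4}$, and let $k$ be large. Let $\Omega=\{x:\|g_\infty(x)^{\pm1}\|\leq R_0\}$. Define two kinds of exceptional subsets of $\Omega$.
\begin{itemize}
\item $x\in\cE_0$ if some nonzero $w\in\ZZ^n$ with $\|w\|\leq R_{n^2}^{C_0}$ has a coordinate of $wg_p(x)$ divisible by $p^{\lceil k/2\rceil}$.
\item $x\in\cE_{r,\ell}$ if some nonzero $w\in\ZZ^n$ with $\|w\|\leq R_r^{C_0}$ has $wg_\ell(x)Z_\ell\equiv0$ modulo $\ell$.
\end{itemize}
By \eqref{eq:tail} and Corollary \ref{cor:noescape}(1),
\begin{equation}\label{eq:bad}
\mu(\Omega^c)\ll R_0^{-1/2},\qquad\mu(\cE_0)\ll p^{-k/8},\qquad\sum_{\ell\leq P_r}\mu(\cE_{r,\ell})\ll\sum_{\ell\le P_r}P_r^{1/10}\ell^{-1/2}\ll P_r^{3/5}.
\end{equation}

Fix a tube $\cT$, and let $E$ be an integer matrix representing its residue. Let $\cD_r$ be the space of Lemma \ref{lem:commutant} for $R=R_r$. These spaces are nonzero and increase with $r$, so $\cD_r=\cD_{r+1}$ for some $r<n^2$. Apply the lemma with $R=R_r$. In case (a) we have $\cT\cap\Omega\subseteq\cE_0$. In case (b) let $\mathcal L$ be the set of primes given by \eqref{eq:cheb}.

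\emph{Disjointness.} We claim that the sets $((\cT\cap\Omega)\setminus\cE_{r,\ell})\,b_\ell$, $\ell\in\mathcal L$, are pairwise disjoint. Suppose that $xb_\ell=x'b_{\ell'}$ with $\ell\neq\ell'$ and $x,x'$ in the respective sets. Then
\[
g(x)b_\ell b_{\ell'}^{-1}=\gamma\,g(x')z,\qquad\gamma\in\GL_n(\QQ),\ z\in\hZ^\times.
\]
The finite places show that $\ell\ell'\gamma$ is integral. The real place gives $\|\ell\ell'\gamma\|\ll R_0^2P_r^3$, so $\|\ell\ell'\gamma\|\le R_{r+1}$. The place $p$ gives $\gamma\in\GL_n(\ZZ_p)$ and $E(x)=\gamma E(x')\gamma^{-1}$, so $\gamma$ commutes with $E$ modulo $p^k$. Hence $\gamma\in\cD_{r+1}=\cD_r$, and $\gamma$ commutes with $\kappa$. The place $\ell$ gives
\[
W:=\{y\in\ZZ_\ell^n:y\gamma\in\ZZ_\ell^n\}=\{y\in\ZZ_\ell^n:yg_\ell(x)Z_\ell\equiv0\bmod\ell\}.
\]
The first description shows that $W\kappa\subseteq W$. The second shows that $W$ has index $\ell$ and, since $x\notin\cE_{r,\ell}$, that $w\notin W$. So $\kappa$ acts on $\ZZ_\ell^n/W\cong\FF_\ell$ by a scalar, and $wf(\kappa)=0$ forces this scalar to be a root of $f$. This contradicts $\ell\in\mathcal L$.

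\emph{Conclusion.} As the $b_\ell$ preserve $\mu$, the claim gives
\[
|\mathcal L|\,\mu(\cT\cap\Omega)\leq1+\sum_{\ell\in\mathcal L}\mu(\cT\cap\cE_{r,\ell}).
\]
Thus in both cases $\mu(\cT)\leq R_0^{-9/10}+\mathrm{err}(\cT)$, where
\[
\mathrm{err}(\cT)=\mu(\cT\setminus\Omega)+\mu(\cT\cap\cE_0)+\sum_{r<n^2}P_r^{-9/10}\sum_{\ell\leq P_r}\mu(\cT\cap\cE_{r,\ell}).
\]
By \eqref{eq:bad}, $\sum_\cT\mathrm{err}(\cT)\to0$. A tube with $\mu(\cT)>2R_0^{-9/10}$ has $\mu(\cT)\leq2\,\mathrm{err}(\cT)$. The proposition follows with $c=\varepsilon/2$.
\end{proof}

\subsection{Entropy lower bound and proof of Proposition \ref{prop:main}}\label{sub:entropy}
Assume for now that all places are tame. Let $S$ be a finite set of at least $n+1$ primes, and assume that $E_{j,p}=e_j$ for all $j$ and all $p\in S$. Let $\Lambda$ be the group of diagonal elements $t$ such that the entries of $t_p$ are powers of $p$ for $p\in S$, the other finite components are trivial, and $t_\infty=\prod_{p\in S}t_p$. By Lemma \ref{lem:inv}, $\Lambda$ preserves $\mu$ and its image $\mu_S$ in $X_S$.

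\begin{lem}\label{lem:entropy}
Let $I$ be proper, $p\in S$ and $m\geq1$, and let $t\in\Lambda$ have $t_p=1+(p^m-1)e_I$. Then almost every $t$-ergodic component of $\mu_S$ has entropy at least $\frac c2m\log p$.
\end{lem}

\begin{proof}
Define $\gamma(x)\in\GL_n(\QQ)$ by $g(x)t=\gamma(x)g(xt)z$ with $z\in\hZ^\times$. Then $\gamma(x)=g_\infty(x)t_\infty g_\infty(xt)^{-1}$ depends only on the image of $x$ in $X_S$. Its entries have bounded denominators, and $\log^+\|\gamma(x)\|$ is integrable by \eqref{eq:tail}. So the countable partition $\mathcal Q$ by the value of $\gamma$ has finite entropy.

Suppose that $\gamma(xt^j)=\gamma(x't^j)$ for $-N\leq j<N$. Iterating the definition gives
\[
g_p(x)t_p^{\pm N}\GL_n(\ZZ_p)=g_p(x')t_p^{\pm N}\GL_n(\ZZ_p).
\]
Hence $g_p(x)^{-1}g_p(x')\in\GL_n(\ZZ_p)$ commutes with $e_I$ modulo $p^{mN}$, and $x'\in\cT_{mN}(x)$. By Proposition \ref{prop:tubes}, outside a set of measure $o(1)$ the atoms of this refinement of $\mathcal Q$, which has length $2N$, have measure at most $p^{-cmN}$. The Shannon--McMillan--Breiman theorem, for a measure which need not be ergodic, gives the result.
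\end{proof}

Let $U_{jk,v}=\{1+se_{jk}:s\in\QQ_v\}$ for $j\neq k$ and $v\in S\cup\{\infty\}$. Since $|S|\geq2$, no two of the Lyapunov weights $t\mapsto\log|t_{j,v}/t_{k,v}|_v$ on $\Lambda$ are positive multiples of each other. So the $U_{jk,v}$ are the coarse Lyapunov subgroups of $\Lambda$, and the general theory takes the following form.

\begin{thm}[see \cite{EK,EL1,EL2}]\label{thm:entropy}
Let $\nu$ be a $\Lambda$-invariant ergodic probability measure on $X_S$. There are numbers $s_{jk,v}\in[0,1]$, vanishing exactly when the leafwise measures of $\nu$ along $U_{jk,v}$ are trivial, with the following properties.
\begin{enumerate}
\item $h_\nu(t)=\sum_{j\ne k,\,v}s_{jk,v}\log^+|t_{j,v}/t_{k,v}|_v$ for $t\in\Lambda$.
\item If $s_{jk,v}>s_{kj,v}$, then $\nu$ is $U_{jk,v}$-invariant.
\item If $j,k,l$ are distinct and $s_{jk,v},s_{kl,v}>0$, then $\nu$ is $U_{jl,v}$-invariant.
\end{enumerate}
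\end{thm}

Part (1) is the entropy formula of \cite{EK,EL1}. Part (2) is \cite[Theorem 1.1]{EL2}, and part (3) is the high entropy theorem of Einsiedler and Katok \cite{EK}; see also \cite[\S9]{EL1}. In (2) and (3) one uses that a closed subgroup of $\QQ_v$ with arbitrarily small and arbitrarily large nonzero elements is all of $\QQ_v$.

\begin{lem}\label{lem:root}
Almost every $\Lambda$-ergodic component $\nu$ of $\mu_S$ is invariant under some $U_{jk,p}$ with $p\in S$.
\end{lem}

\begin{proof}
For $p\in S$ let $\mathcal G_p$ be the graph on $[n]$ in which $j,k$ are joined if $s_{jk,p}+s_{kj,p}>0$. We claim that for each proper $I$, all but at most one of these graphs have an edge from $I$ to $I^c$. Suppose that $\mathcal G_p$ and $\mathcal G_{p'}$ have none. Given $m\ge1$, choose $m'$ with $1\leq p^m/p'^{m'}<p'$. Let $t\in\Lambda$ have $t_p=1+(p^m-1)e_I$ and $t_{p'}=1+(p'^{-m'}-1)e_I$, with the other finite components trivial. Only the real place contributes to $h_\nu(t)$, so $h_\nu(t)\leq n^2\log p'$. For large $m$ this contradicts Lemma \ref{lem:entropy}.

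Taking $I=\{1\}$, at least $n$ of the graphs have an edge at the vertex $1$. So two of them contain the same edge $\{1,k\}$. The set $\{1,k\}$ is proper since $n\geq3$, and one of these two graphs has an edge leaving it. Hence some $\mathcal G_p$ contains a path with three distinct vertices. If $s_{jk,p}\neq s_{kj,p}$ on one of its edges, apply Theorem \ref{thm:entropy}(2). Otherwise apply Theorem \ref{thm:entropy}(3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
We first show that $\mu_S$ is $\SL_n(\QQ_S)$-invariant for all large $S$. If some place is wild, choose a wild place $v$, finite if possible, and $j$ with $Z_{j,v}$ nilpotent. The corresponding group is distinguished and preserves $\mu$. So Proposition \ref{prop:singular} and Corollary \ref{cor:ratner} apply.

If all places are tame, fix $S$ with $|S|\geq n+1$. At each prime the $E_{j,p}$ are orthogonal idempotents of rank one. After multiplying all the $g_i$ on the right by one element of $\prod_{p\in S}G(\QQ_p)$, we may therefore assume that $E_{j,p}=e_j$ for $p\in S$. This affects neither the hypothesis nor the desired conclusion. The groups $U_{jk,p}$, $p\in S$, are now distinguished. By Proposition \ref{prop:singular}, almost every $\Lambda$-ergodic component of $\mu_S$ gives measure zero to all their singular sets. By Lemma \ref{lem:root} and Corollary \ref{cor:ratner}, almost every component is $\SL_n(\QQ_S)$-invariant.

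Thus $\mu$ is $\SL_n(\bA)$-invariant. The $\SL_n(\bA)$-orbits are the fibers of the determinant $X_\bA\to\bA^\times/\QQ^\times(\bA^\times)^n$. The group $\hZ^\times$ maps onto this compact group, so every $\nu_g$ projects to its Haar measure, and so does $\mu$. Therefore $\mu=\mu_\bA$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:adeles}]
The condition says that $D(g_i)\to\infty$, and it is sufficient by Corollary \ref{cor:locfin}. If it fails, then along a subsequence $g_i\in M_I(\bA)c_i$ with $c_i\to c$. The measure $\mu_Tg_i$ is carried by $[M_I(\bA)]c_i$. So every limit is carried by the closed null set $[M_I(\bA)]c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pointwise}]
Sufficiency is case (P) of Proposition \ref{prop:main}. If $H_I(L_ia_i)\leq C$ along a subsequence, then the measures are carried by the set of lattices which meet $\RR^I$ in a lattice of covolume at most $C$. This set is closed and null.
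\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $D_I(L_i)\leq C$ along a subsequence. Then all the orbits lie in the closed null set of lattices $x$ for which $(x\cap\RR^I)\oplus(x\cap\RR^{I^c})$ has index at most $C$ in $x$. So each of (2), (3), (4) implies (1).

For $x\in\cP(L)$ put $m_x=\lambda(\Delta(L))^{-1}\mu_{xA}$, where $\Delta(L)=\{\bar t:H(La(\bar t))\ge1\}$. We claim that for $f\in C_c(X)$ and $\varepsilon>0$, once $D(L)$ is large enough,
\begin{equation}\label{eq:most}
|m_x(f)-\Haar(f)|\leq\varepsilon\quad\text{for all but at most }\varepsilon|\cP(L)|\text{ of the }x\in\cP(L).
\end{equation}
Otherwise there are packets with $D\to\infty$, and subsets of proportion at least $\varepsilon/2$, on which the difference exceeds $\varepsilon$ with a constant sign. Let $m'$ and $m''$ be limits of the averages of $m_x$ over these subsets and over their complements. Both are $A$-invariant, and both have mass at most one by Lemma \ref{lem:polytope}. By Corollary \ref{cor:locfin}, $\Haar=\alpha m'+(1-\alpha)m''$ with $\alpha\geq\varepsilon/2$. Since $\Haar$ is $A$-ergodic, $m'=\Haar$. This is a contradiction.

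Assume (1). A diagonal argument over a countable dense family of functions turns \eqref{eq:most} into (2). Lemma \ref{lem:polytope} also shows that $m_x(f)$ is uniformly bounded on $\cP_i$. So (3) and (4) follow from \eqref{eq:most} by summation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:types}]
Consider a type $(q_1,\dots,q_n)$ of axis primitive lattices, so that $q_1=1$, and put $q=q_n$. We first show that only a proportion $O(q^{-1/5})$ of these lattices have $D(L)\leq q^{1/10}$.

A uniformly random sublattice of $\ZZ^n$ of this type is $L=(\bigoplus q_j\ZZ)\gamma$, with $\gamma$ uniform in $\GL_n(\ZZ/q\ZZ)$. It contains the first row of $\gamma$. So it is axis primitive with probability at least $(\varphi(q)/q)^n=q^{-o(1)}$. If $D_I(L)=d$, then $dLe_I\subseteq L$, and hence
\begin{equation}\label{eq:cong}
d\,(\gamma e_I\gamma^{-1})_{1n}\equiv0\pmod q.
\end{equation}
Fix $j\in I$ and $k\notin I$, and put $y=\gamma_{1j}$ and $y'=(\gamma^{-1})_{kn}$. Replacing $\gamma$ by $\gamma(1+se_{jk})$ preserves $y$ and $y'$, and it changes $(\gamma e_I\gamma^{-1})_{1n}$ by $-syy'$. So, given $y$ and $y'$, the probability of \eqref{eq:cong} is at most $d\gcd(y,q)\gcd(y',q)/q$. Each of $y,y'$ is a coordinate of a uniform primitive vector modulo $q$. So each gcd exceeds $q^{1/4}$ with probability at most $q^{-1/4+o(1)}$. Summing over $d\leq q^{1/10}$ and over $I$ proves the estimate.

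Let $Q$ be the discriminant of the lattices in $\cP_i$. Every type which occurs has $Q^{1/n}\leq q\leq Q$. For $x\in\cP_i$ we have $\prod_jH_{\{j\}}(x)\leq Q^n$. Hence $\lambda(\Delta(x))$ and $|\mu_{xA}(f)|$ are $\ll_f(\log Q)^{n-1}$. By the estimate above, all but a proportion $o(1)$ of $\cP_i$ lies in packets with $D\geq Q^{1/(10n)}$. These packets satisfy \eqref{eq:most}, and $\lambda(\Delta)\gg(\log Q)^{n-1}$ for them by Lemma \ref{lem:polytope}. Statements (2), (3) and (4) now follow as in the previous proof.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:commutant}}\label{app}

Call an integer vector, matrix or polynomial \emph{small} if its norm is at most $R^{C}$, where $C$ depends only on $n$ and may grow from line to line. The constant $C_0$ is chosen at the end. By Cramer's rule, the solution space of a bounded number of small homogeneous linear equations is spanned by small vectors.

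Choose a basis $\gamma_1,\dots,\gamma_r$ of $\cD$ among the given matrices. The commutant $\cK$ of $\cD$ is the kernel of the small integer linear map $\Psi(Z)=([\gamma_s,Z])_{s\le r}$. So it has a basis of small matrices $\kappa_1,\dots,\kappa_m$. The nonzero elementary divisors of $\Psi$ are small, hence at most $p^{k/2}$. Since $\Psi(E)\equiv0$ modulo $p^k$, the Smith normal form gives
\begin{equation}\label{eq:approx}
E\equiv\kappa_0\pmod{p^{\lceil k/2\rceil}}\quad\text{for some }\kappa_0\in\cK\cap\Mat_n(\ZZ).
\end{equation}

Suppose that some small $\kappa\in\cK$ has an irrational eigenvalue. The minimal polynomial $f$ of this eigenvalue is small, and $\ker f(\kappa)$ contains a small nonzero vector. Then (b) holds. This is the case if some $\kappa_s$ has an irrational eigenvalue. It is also the case if the quadratic form $\tr(\kappa^2)$ takes a negative value on $\cK$. Indeed, the form is diagonal in some small basis, so a small $\kappa$ has $\tr(\kappa^2)<0$, and this $\kappa$ has a nonreal eigenvalue.

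We may therefore assume that all eigenvalues of the $\kappa_s$ are integers, and that $\tr(\kappa^2)\geq0$ on $\cK\otimes\RR$. A simple real algebra other than $\RR$ contains an element whose square is the negative of a nonzero idempotent. If such an algebra were a factor of $\cK\otimes\RR$ modulo its radical, a lift of this element would have $\tr(\kappa^2)<0$. So the quotient by the radical is a product of copies of $\RR$, and $\cK$ has a common eigenvector. The corresponding eigenvalues of the $\kappa_s$ are small integers. Hence there is a small primitive common eigenvector $w\in\ZZ^n$.

Now $w\kappa_0=\beta w$ for some $\beta\in\ZZ$. By \eqref{eq:approx}, $wE\equiv\beta w$ modulo $p^{\lceil k/2\rceil}$. Since $E^2\equiv E$ and $w$ is primitive, $\beta^2\equiv\beta$. Thus $\beta\equiv0$ or $1$ modulo $p^{\lceil k/2\rceil}$, and (a) holds. \qed

\end{document}
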